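\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\tu[1]{\mathbf{#1}}
\newcommand\oo[2]{\,]#1,#2[\,}
\newcommand\dcl{\operatorname{dcl}}
\newcommand\jet{\operatorname{jet}}

\title{Cell decomposition is not o-minimalistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A structure is o-minimalistic if it satisfies every sentence that holds in all o-minimal structures. Schoutens left open whether such structures admit cell decomposition, once discretely many cells are allowed instead of finitely many. We show that this fails already for a plane curve in an ultraproduct of semialgebraic structures. More precisely, no first-order formula cuts every finite union of disjoint polynomial graphs into finitely many connected pieces. The proof converts formulae into minimax problems, uses the o-minimality of Abel functions to build curves on which a given formula can mark only a few places, and ends with the circuit lower bound for parity.
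\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which theorems of o-minimality pass to ultraproducts? Schoutens \cite{Sch} made this question into a program. He calls the models of the common theory of all o-minimal structures \emph{o-minimalistic} (\emph{pseudo-o-minimal} in the journal version), and shows that monotonicity and dimension theory hold in them if `finite' is read as `discrete'. For the central theorem of the subject, cell decomposition, he obtains only a partition into \emph{quasi-cells}, which are locally cells but might not be definable. He therefore calls a definable set \emph{tame} if it admits a definable map onto a closed, bounded, discrete set whose fibers are cells, and calls a structure tame (\emph{eukaryote} in the journal version) if all its definable sets are. Tameness is the hypothesis under which he shows that the Grothendieck ring of an o-minimalistic field is generated by discrete sets. He leaves open whether every o-minimalistic structure is tame, whether ultraproducts and reducts preserve tameness, and whether quasi-cells other than cells occur at all.

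The questions in \cite{Sch} about axioms have since been addressed by Rennet \cite{Ren}, who ruled out a recursive axiomatization, and by Meir \cite{Mei}, who ruled out one by conditions on one-variable sets. On the geometric side, Fornasiero \cite{For} and Fujita \cite{Fuj} work with decompositions into multi-cells or special submanifolds, which may have infinitely many sheets. We show that these sheets cannot in general be separated, even when the components of the ultraproduct are semialgebraic.

Let $L$ be the language of ordered rings with an extra binary predicate $\tt X$. A \emph{polynomial stack} on a compact interval is the union of the graphs of finitely many polynomials $f_1<\dots<f_e$ on that interval.

\begin{theorem}\label{T:main}
There are polynomial stacks $X_n$ on $[0,1]$ such that in any non-principal ultraproduct $\mathcal M=(\R_\natural,X_\natural)$ of the $L$-structures $(\R,X_n)$, the set $X_\natural$ is not the union of a definable family of cells indexed by a discrete set. In particular, $\mathcal M$ is an o-minimalistic field which is not tame.
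\end{theorem}

In \S\ref{s:tame} we deduce that $X_\natural$ has no triangulation, that quasi-cells cannot be avoided, and that tameness is not preserved under ultraproducts, reducts or intersections. All this comes from a statement about the real field. Say that an $L$-formula $\chi(x,y,\tu v,\tu u)$ \emph{decomposes} $X\subseteq\R^2$ if, for some value of $\tu u$, the non-empty subsets of the plane that it defines in $(\R,X)$ as $\tu v$ varies are connected, finite in number, and have union $X$.

\begin{theorem}\label{T:finite}
For every $L$-formula there is a polynomial stack on $[0,1]$ which it does not decompose.
\end{theorem}

The closest earlier results come from the theory of constraint databases. Connectedness of a semialgebraic set is not a first-order property, since one can encode parity or majority in a piecewise linear picture \cite{GS,BL}; see \cite{GKV} for what becomes definable with a transitive closure operator. Such pictures do not prove Theorem~\ref{T:finite}, because a formula can cut them at their corners. Smoothing the corners is not enough, as a formula can also find inflection points, common tangents, fixed points of words in the $f_k$, and so on. We need a curve that performs a long computation on a stretch where a given formula finds \emph{no} distinguished point, whatever its parameters.

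The proof has three ingredients. First, the truth of a formula is the sign of a minimax value (\S\ref{s:value}), and this value is a critical value of a semialgebraic problem involving a bounded number of points of the curve (\S\ref{s:crit}). The bound depends on the formula alone. This also lets us pass from smooth curves to polynomial ones (\S\ref{s:approx}). Second, such critical configurations disappear far out in the coordinate given by an Abel function of the exponential (\S\ref{s:abel}). Here we rely on the recent preprint of Chernikov, Kaplan and Padgett \cite{CKP}, according to which \emph{every} analytic Abel function generates an o-minimal structure; we play different Abel functions against each other. Third, we hide a parity computation in that coordinate (\S\S\ref{s:belt} and \ref{s:parity}).

Some of the techniques have precedents. Approximation by nested infinitesimals is the method of Wilkie's theorem of the complement \cite{Wil}, and the use of two scales per quantifier is modeled on Baisalov and Poizat \cite{BP}. Section~\ref{s:crit} adapts the conservative fields of Bolte and Pauwels \cite{BoP,Pau}. Hermite interpolation at clustering points is also used in \cite{CKP}.

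\subsection*{Notations and conventions}
Formulae are $L$-formulae without parameters. In \S\S\ref{s:curves}--\ref{s:parity}, \emph{definable} means definable with parameters in a fixed o-minimal expansion $\mathcal S$ of the real field, to be specified in \S\ref{s:abel}. We use the basic theory in \cite{vdD} freely. An identity between derivatives along a definable path is meant to hold at all but finitely many values of the path parameter, and a dot denotes the derivative in that parameter. We write $\oo ab$ for an open interval, and $|\cdot|$ for the maximum norm on tuples and on coefficient vectors of polynomials.

\section{Curves and stacks}\label{s:curves}

A \emph{curve} is a finite, non-empty family $f=(f_k)$ of definable $C^1$ functions, its \emph{branches}, on a compact interval $I=[a_0,a_1]$. We write $f\models\varphi$ if $\varphi$ holds in the real field with $\tt X$ interpreted as the union of their graphs. If the graphs are disjoint, then $f$ is a \emph{stack}. Distances between curves are measured branch by branch.

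The triples $(x,f_k(x),f_k'(x))$ are the \emph{contact points} of $f$. A definable set $\Pi\subseteq\R^3$ is \emph{Legendrian} if every definable path $(x,y,y')$ in it satisfies $\dot y=y'\dot x$. The contact points of a curve form a Legendrian set. By definable choice, so do the triples $(x_1(t),x_2(t),x_2'(t)/x_1'(t))$, where $x_1,x_2$ are definable $C^1$ functions and $x_1'(t)\ne0$. Finite unions of Legendrian sets are Legendrian.

Recall that a function of class $C^d$ has a unique Hermite interpolant of degree less than $d$ at $d$ given nodes, counted with multiplicity. Its coefficients in Newton's form are divided differences. They are bounded by the $C^d$ norm, and depend continuously on the function and the nodes. If all nodes are $0$, the interpolant is the Taylor polynomial.

We will twice need the following standard fact.

\begin{lemma}\label{L:net}
Let $(Z_b)_b$ be a definable family of subsets of $\R^d$ with empty interior, and let $B$ be an open box. There are $\delta>0$ and a finite set $\Lambda\subseteq B$ such that, for every $b$, some point of $\Lambda$ has distance more than $\delta$ from $Z_b$.
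\end{lemma}

\begin{proof}
It suffices to find in $B$ a cube disjoint from $Z_b$, of size independent of $b$. We induct on $d$, the case $d=0$ being trivial. Write $B=B'\times B''$ with $B''$ an interval. Let $K$ bound the size of the finite fibers of all $Z_b$ over $\R^{d-1}$. The set $Z_b'$ of points with infinite fiber has empty interior. Choose disjoint open intervals $B_0,\dots,B_K\subseteq B''$, and let $Y_{b,i}$ be the projection of $Z_b\cap(\R^{d-1}\times B_i)$. By induction, some cube $Q\subseteq B'$ of size independent of $b$ avoids $Z_b'$ and the boundaries of all $Y_{b,i}$. Each $Y_{b,i}$ either contains $Q$ or is disjoint from it, and they cannot all contain it. So some $Q\times B_i$ is disjoint from $Z_b$.
\end{proof}

\section{Value functions}\label{s:value}

We may assume that formulae are built with $\neg,\wedge,\exists$ from atoms $P\geq0$, with $P$ an integer polynomial, and atoms ${\tt X}(x,y)$, with $x,y$ distinct bound variables. Given a curve $f$, let $\kappa(x)$ be the point of $I$ nearest to $x$. The \emph{defect} $\mathfrak d$ of these atoms is, respectively,
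\[
\max(-P,0)\qquad\text{and}\qquad \max\bigl(a_0-x,\ x-a_1,\ \min_k|y-f_k(\kappa(x))|\bigr).
\]
It is non-negative, and vanishes exactly where the atom holds.

Let $\varphi$ have quantifier rank $r$, and let $\eps=(\eps_1,\dots,\eps_{2^r})$ be a tuple of positive numbers. For a subformula $\chi$ and $0\le i<j\le 2^r$, with $j-i$ a power of two not less than $2^{\operatorname{rank}\chi}$, define a function $v^{ij}_\chi$ of the free variables of $\chi$. For an atom put $v_\chi^{ij}:=2-\mathfrak d/\eps_j$, and then put
\begin{gather*}
v^{ij}_{\neg\chi}:=-v^{ij}_\chi,\qquad v^{ij}_{\chi\wedge\chi'}:=\min(v^{ij}_\chi,v^{ij}_{\chi'}),\\
v^{ij}_{\exists y\chi}:=\max_{y}\ \min\bigl(v^{im}_\chi,\ v^{mj}_\chi,\ 2-\eps_m|y|\bigr),\qquad m:=(i+j)/2 .
\end{gather*}
The last term confines the maximum to a bounded set of $y$, locally uniformly in the other data. So, by induction, these functions exist and are definable and locally Lipschitz, and they vary continuously along a segment $f+s(F-f)$ of curves. The \emph{value function} of $\varphi$ is $v:=v_\varphi^{0,2^r}$.

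\begin{proposition}\label{P:value}
Given finitely many curves and finitely many values for the free variables of $\varphi$, we can choose $\eps$ so that, in each of these instances, $v\geq1$ if $\varphi$ holds and $v\leq-1$ if it does not.
\end{proposition}

\begin{proof}
By elementarity, it suffices to find $\eps$ in an elementary extension of $\mathcal S$. Take an elementary chain $\mathcal S=M_0\preceq\dots\preceq M_{2^r}=:M$, and $\eps_j\in M_j$ with $1/\eps_j>M_{j-1}$. Let $V_j$ be the convex hull of $M_j$ in $M$, and $\mathfrak m_j$ its maximal ideal. Definable closures are taken in $M$ over $\R$; they are elementary substructures.

We use the theorem of van den Dries and Lewenberg \cite[2.12]{DL}: an elementary substructure which is maximal among those contained in a $T$-convex subring, such as $V_j$, maps onto the residue field. Apply it inside $\dcl(K,y)$, which by the exchange property has no elementary substructure strictly between $K$ and itself. We get, for an elementary substructure $K\subseteq V_j$ and $y\in V_j$,
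\begin{equation}\label{eq:convex}
y\in K+\mathfrak m_j\qquad\text{or}\qquad \dcl(K,y)\subseteq V_j .
\end{equation}

Call a tuple $\tu z'$ an \emph{$(i,j)$-rounding} of $\tu z$ if $\dcl(\tu z')\subseteq V_i$ and all entries of $\tu z-\tu z'$ lie in $\mathfrak m_j$. We claim that then $v^{ij}_\chi(\tu z)\geq1$ if $\chi(\tu z')$ holds, and $v^{ij}_\chi(\tu z)\leq-1$ otherwise. This suffices, since a real tuple is a rounding of itself.

For an atom, $\mathfrak d(\tu z)-\mathfrak d(\tu z')\in\mathfrak m_j$, because $\mathfrak d$ is Lipschitz on each ball, with a constant polynomial in the radius. If $\mathfrak d(\tu z')=0$, then $\mathfrak d(\tu z)/\eps_j$ is infinitesimal. Otherwise $1/\mathfrak d(\tu z')\in V_i$, so that $\mathfrak d(\tu z)/\eps_j$ is infinite. The connectives are clear.

Consider $\exists y\chi$, and put $K:=\dcl(\tu z')$. If the formula holds at $\tu z'$, then it has a witness $y\in K$. The tuple $(\tu z',y)$ is both an $(i,m)$-rounding and an $(m,j)$-rounding of $(\tu z,y)$, and $\eps_m y$ is infinitesimal. So all three terms in the minimum are at least $1$. Suppose the formula fails at $\tu z'$, and let $y\in M$ be arbitrary. If $y\notin V_m$, then the third term is at most $-1$. If $y-y'\in\mathfrak m_m$ for some $y'\in K$, then $(\tu z',y')$ is an $(i,m)$-rounding of $(\tu z,y)$, so the first term is at most $-1$. In the remaining case, \eqref{eq:convex} shows that $(\tu z',y)$ is an $(m,j)$-rounding of $(\tu z,y)$, so the second term is at most $-1$.
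\end{proof}

\section{Critical values}\label{s:crit}

We next show that the first-order optimality conditions for $v$ involve only boundedly many contact points. Write the formula as $\varphi(z,\tu u)$, with $z$ a single variable, and collect the \emph{parameters} in the tuple $\tu b:=(a_0,a_1,\tu u,\eps)$.

\begin{definition}
Let $C$ be a semialgebraic set of tuples $(\tu b,\tu z,c,\xi,\pi)$, with $\tu z,\xi\in\R^n$, $c\in\R$ and $\pi\in(\R^3)^q$. We call $C$ \emph{conservative} if $\dot c=\xi\cdot\dot{\tu z}$ along every definable path in $C$ on which $\tu b$ is constant and each of the $q$ triples $(x,y,y')$ in $\pi$ satisfies $\dot y=y'\dot x$.
\end{definition}

For a locally Lipschitz function $u$, let $\partial u(\tu z)$ be its Clarke gradient, the convex hull of all limits of gradients of $u$ at points tending to $\tu z$. We recall from \cite[Chapter~2]{Cla} that $\partial u$ has closed graph and that $\partial(-u)=-\partial u$. The Clarke gradient of a finite maximum lies in the convex hull of those of the functions attaining it. Finally, if $u\leq\tilde u$ with equality at a point where $\tilde u$ is differentiable, then $\nabla\tilde u\in\partial u$ at that point.

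\begin{proposition}\label{P:crit}
For every formula $\varphi(z,\tu u)$ there are $q\geq1$ and a conservative set $C$ with the following property. For every curve $f$, all parameters $\tu b$, every $z$ and every $\xi\in\partial v(z)$, there is a $q$-tuple $\pi$ of contact points of $f$ such that $(\tu b,z,v(z),\xi,\pi)\in C$.
\end{proposition}

\begin{proof}
Say that $C$ \emph{certifies} a family of locally Lipschitz functions $u(\tu z)$, depending on $f$ and $\tu b$, if it is conservative and has the stated property for $u$. Here $\tu z$ consists of $z$ and some bound variables. We may increase $q$ by adding unconstrained triples, and a finite union of conservative sets is conservative. So finitely many certified families have a common certificate. We follow the construction of $v$.

A polynomial $P(\tu z)$ whose coefficients are semialgebraic in $\tu b$ is certified by the conditions $c=P$ and $\xi=\nabla P$. The functions $y-f_k(\kappa(x))$, for all $k$ at once, are certified with one triple $(x_1,y_1,y_1')$ by the conditions
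\[
x_1=\kappa(x),\qquad c=y-y_1,\qquad \xi\cdot(\dot x,\dot y)\equiv\dot y-\vartheta y_1'\dot x\quad\text{for some }\vartheta\in\partial\kappa(x).
\]
This set is conservative because $\dot x_1=\vartheta\dot x$ along any definable path. Certified families are clearly closed under change of sign, division by $\eps_j$, and addition of a constant.

Given a conservative set $C$, let $C^{\rm cv}$ consist of the tuples
\[
\Bigl(\tu b,\tu z,c,\sum_{i=0}^n\lambda_i\xi_i,\pi_0,\dots,\pi_n\Bigr),
\]
where $(\tu b,\tu z,c,\xi_i,\pi_i)\in C$, $\lambda_i\geq0$ and $\sum\lambda_i=1$. It is conservative, by definable choice. By Carath\'eodory's theorem, it certifies the maximum or minimum of any finite number of functions certified by $C$. In particular, the certificate for a minimum over all branches does not depend on their number.

It remains to treat $\tilde u(\tu z)=\max_y u(\tu z,y)$, where $C$ certifies $u$ and the maximizers are locally bounded. If $\tilde u$ is differentiable at $\tu z$ and $y$ is a maximizer, then $(\nabla\tilde u(\tu z),0)\in\partial u(\tu z,y)$. Passing to limits, we see that at any point $\tu z$, the set $\partial\tilde u(\tu z)$ lies in the convex hull of those $\xi$ with $(\xi,0)\in\partial u(\tu z,y)$ for some maximizer $y$. Let $C_1$ be the set of $(\tu b,\tu z,c,\xi,\pi)$ such that $(\tu b,(\tu z,y),c,(\xi,0),\pi)\in C$ for some $y$. It is conservative, again by definable choice, and $C_1^{\rm cv}$ certifies $\tilde u$.
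\end{proof}

\begin{corollary}\label{C:sard}
Let $C$ be as above, let $\Pi$ be Legendrian, and fix $\tu b$. Consider the tuples $(\tu b,z,c,\xi,\pi)\in C$ with $\pi\in\Pi^q$.
\begin{enumerate}
\item\label{i:c} For fixed $z$, only finitely many $c$ occur.
\item\label{i:z} For fixed $c$, only finitely many $z$ occur with $\xi\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise, definable choice gives a path of such tuples parameterized by $c$, respectively by $z$. This contradicts $\dot c=\xi\dot z$.
\end{proof}

\section{Approximation by polynomials}\label{s:approx}

For a polynomial $\lambda(x,y)$ and a curve $f$, let $f_\lambda$ be the curve with branches $f_k(x)+\lambda(x,f_k(x))$. It will matter in \S\ref{s:parity} that this perturbation does not refer to the index $k$.

\begin{lemma}\label{L:interp}
Let $f$ be a stack of class $C^{2q}$. There is a constant $K$ with the following property. Given $q$ points $(x_p,f_{k_p}(x_p))$ and functions $R_k$ on $I$ of $C^{2q}$ norm at most $\delta$, there is a polynomial $\mu$ of degree less than $2q$, with $|\mu|\leq K\delta$, such that $\mu(x,f_{k_p}(x))$ and $R_{k_p}(x)$ have the same value and derivative at $x_p$, for all $p$.
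\end{lemma}

\begin{proof}
Fix the $k_p$. On the $k$-th branch take as nodes the $x_p$ with $k_p=k$, each twice. The linear map sending $\mu$ to the $2q$ Newton coefficients of the functions $\mu(x,f_k(x))$ depends continuously on $(x_p)\in I^q$. By compactness, it suffices to show that it is always onto.

As $f$ is a stack, this is a Hermite problem at distinct points $P_i$ of the plane, with multiplicities $m_i$ adding up to $2q$. For $0\le l<m_i$, consider the polynomial $(x-x(P_i))^l\prod_{j\neq i}\ell_{ij}^{m_j}$, where $\ell_{ij}$ is affine and vanishes at $P_j$ but not at $P_i$. Its degree is less than $2q$. Along the respective branches, it vanishes to order exactly $l$ at $P_i$, and to order at least $m_j$ at each other $P_j$. Surjectivity follows.
\end{proof}

\begin{proposition}\label{P:approx}
For every formula $\sigma(\tu u)$ there is $q$ such that the following holds for all $M\geq2q$. Let finitely many stacks $f^w$ of class $C^M$ on $I$ be given, together with a finite set $U$ of values for $\tu u$ and a number $\rho>0$. Then there are a polynomial $\lambda$ of degree less than $2q$, and stacks $F^w$ with polynomial branches within $\rho$ of $f^w$ in $C^M$, such that
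\[
F^w\models\sigma(\tu u)\quad\Longleftrightarrow\quad f^w_\lambda\models\sigma(\tu u)\qquad\text{for all $w$ and all $\tu u\in U$.}
\]
\end{proposition}

\begin{proof}
Take $q$ and $C$ from Proposition~\ref{P:crit}, with a dummy variable $z$ set to $0$. Shrink $\rho$ so that all curves within $\rho$ of some $f^w$ are stacks, and let $K$ be as in Lemma~\ref{L:interp} for all $f^w$. In the space of polynomials of degree less than $2q$, choose an open box $B$ on which each $f^w_\lambda$ is within $\rho/2$ of $f^w$.

Let $Z_{\eps,c}$ be the set of $\lambda$ such that $((a_0,a_1,\tu u,\eps),0,c,\xi,\pi)\in C$ for some $\tu u\in U$, some $\xi$, and some tuple $\pi$ of contact points of one of the $f^w_\lambda$. For fixed $\eps$, each $\lambda$ lies in $Z_{\eps,c}$ for only finitely many $c$, by Corollary~\ref{C:sard}\eqref{i:c}. Counting dimensions, $Z_{\eps,c}$ has empty interior for all but finitely many $c$. Apply Lemma~\ref{L:net} to $B$ and the family of all $Z_{\eps,c}$ with empty interior, obtaining $\delta$ and $\Lambda$.

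For each $w$ and each $\lambda\in\Lambda$, choose a curve $F^{w,\lambda}$ with polynomial branches within $\min(\delta/K,\rho/2)$ of $f^w_\lambda$ in $C^M$. Choose $\eps$ by Proposition~\ref{P:value} for all the curves $F^{w,\lambda}$ and $f^w_\lambda$ and all $\tu u\in U$. Then choose $c\in\oo{-1}1$ such that $Z_{\eps,c}$ has empty interior, and $\lambda\in\Lambda$ at distance more than $\delta$ from it. Put $F^w:=F^{w,\lambda}$.

Suppose $\sigma(\tu u)$ distinguishes $F^w$ from $f^w_\lambda$. By continuity, the value function equals $c$ on some curve $f^w_\lambda+s(F^w-f^w_\lambda)$ with $0<s<1$. Proposition~\ref{P:crit} provides a tuple $\pi$ of contact points of that curve. By Lemma~\ref{L:interp}, these are also contact points of $f^w_{\lambda+\mu}$ for some $\mu$ with $|\mu|\leq\delta$. So $\lambda+\mu\in Z_{\eps,c}$, contradiction.
\end{proof}

\section{Abel functions}\label{s:abel}

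By an \emph{Abel function} we mean a real analytic function $A$ on $\oo0\infty$ with $A'>0$ and $A(e^x)=A(x)+1$. Kneser \cite{Kne} constructed one.

\begin{theorem}[{Chernikov--Kaplan--Padgett \cite[Theorem 1.1]{CKP}}]\label{T:CKP}
For every Abel function $A$, the structure $(\R_{\rm an},A|_{[1,\infty[})$ is o-minimal.
\end{theorem}

Fix an Abel function $A$, let $\mathcal S$ be this structure, and let $E\colon\oo{A(1)}\infty\to\oo1\infty$ be the inverse of $A$. A \emph{gauge} is an analytic map $\theta\colon\R\to\R$ with $\theta'>0$ and $\theta(t+1)=\theta(t)+1$. Gauges form a group, and each $\theta\circ A$ is again an Abel function.

Fix integers $e,m\geq1$ and $q\geq0$, and put $d:=(q+1)(m+1)$. For functions $\tu x=(x_1,\dots,x_e)$ and \emph{nodes} $\tu t=(t_1,\dots,t_q)$, to which we always add $t_0:=0$, put
\[
\jet(\tu x,\tu t):=\bigl(x_\alpha^{(i)}(t_p)\bigr)_{1\le\alpha\leq e,\ 0\leq i\leq m,\ 0\leq p\leq q}.
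\]
Let $\mathcal P$ be the space of $e$-tuples of polynomials of degree less than $d$. For a tuple of functions $\gamma$, let $\tau\gamma\in\mathcal P$ be the tuple of its Taylor polynomials at $0$. Adding a number to a tuple, or composing it with a function, is done entrywise.

Let $C$ be a semialgebraic set. Call a pair $(P,\tu t)$ with $P\in\mathcal P$ \emph{special} if $\jet(E\circ P,\tu t)$ is defined and lies in $C$. Call $C$ \emph{thin} if the set of $P$ occurring in special pairs has empty interior.

\begin{theorem}\label{T:blind}
Let $C$ be thin. Suppose that the integers $N_\nu$ tend to infinity, that $\tu t_\nu\to0$, that $\gamma_\nu\to\gamma$ in $C^d$ on a neighborhood of $0$, and that
\begin{equation}\label{eq:seq}
\jet\bigl(E\circ(N_\nu+\gamma_\nu),\tu t_\nu\bigr)\in C\qquad\text{for all $\nu$}.
\end{equation}
If the entries $\gamma_\alpha$ of $\gamma$ satisfy $\gamma_\alpha'(0)\neq0$, then two of the numbers $\gamma_\alpha(0)$ are congruent modulo $\Z$.
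\end{theorem}

\begin{proof}
Let $D(P)$ be the infimum of $|P-P'|+|\tu t|$ over all special pairs $(P',\tu t)$, and put
\[
Z:=\{P\in\mathcal P\mid D(N+P)\to0\text{ as the real number $N$ tends to $\infty$}\}.
\]
Clearly $s+Z=Z$ for all $s\in\R$. Moreover, $Z$ has empty interior. Indeed, if $Z$ contained an open box $B$, apply Lemma~\ref{L:net} to $B$ and the sets $\{P'\mid (N+P',\tu t)\text{ is special for some }\tu t\}$, indexed by $N$. For large $N$ we would have $D(N+P)<\delta$ for all $P\in\Lambda$, which is impossible.

Next, \eqref{eq:seq} implies $\tau\gamma\in Z$. To see this, let $P_\nu$ interpolate $\gamma_\nu$ at $t_0$ and the nodes $\tu t_\nu$, each taken $m+1$ times. Then $(N_\nu+P_\nu,\tu t_\nu)$ is special and $P_\nu\to\tau\gamma$. Hence $D(N+\tau\gamma)$ tends to zero along the $N_\nu$, and therefore along all reals, by o-minimality.

For a gauge $\theta$, let $Z_\theta$ be defined like $Z$, with $\theta\circ A$ and its inverse $E_\theta=E\circ\theta^{-1}$ in place of $A$ and $E$. Then $s+Z_\theta=Z_\theta$. The preceding paragraph did not use thinness, so by Theorem~\ref{T:CKP} it applies to $E_\theta$ and $Z_\theta$ as well. Let $P\in Z$, and choose, for large \emph{integers} $N$, special pairs $(N+P_N,\tu t_N)$ with $P_N\to P$ and $\tu t_N\to0$. Since
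\[
E\circ(N+P_N)=E_\theta\circ(N+\theta\circ P_N),
\]
we obtain $\tau(\theta\circ P)\in Z_\theta$. By symmetry, $P\in Z_\theta$ implies $\tau(\theta^{-1}\circ P)\in Z$. Consequently, $Z$ is stable under all the maps
\[
\Phi_\theta^s(P):=\tau\bigl(\theta^{-1}\circ(s+\theta\circ P)\bigr),\qquad s\in\R .
\]

Now let $P:=\tau\gamma\in Z$, and suppose the numbers $P_\alpha(0)$ are distinct modulo $\Z$. The map $\Phi_\theta^0$ is the identity, and the derivative of $\Phi_\theta^s(P)$ at $s=0$ is $\tau((1/\theta')\circ P)$. Every positive, analytic, $1$-periodic function is a constant multiple of some $1/\theta'$. So these derivatives span a space containing $\tau(h\circ P)$ for every $1$-periodic trigonometric polynomial $h$. The derivatives of $h$ of order less than $d$ can be prescribed freely at the points $P_\alpha(0)$, and $P'_\alpha(0)\ne0$. Hence this space is all of $\mathcal P$. Choose gauges $\theta_1,\dots,\theta_{ed}$ whose derivatives form a basis. By the inverse function theorem, the points $\Phi_{\theta_1}^{s_1}\circ\dots\circ\Phi_{\theta_{ed}}^{s_{ed}}(P)$ fill a neighborhood of $P$. They all lie in $Z$, contradiction.
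\end{proof}

\begin{corollary}\label{C:blind}
Let $Q$ be a non-zero polynomial in the derivatives of order at most $m$ of $e$ functions. Let $\phi_1,\dots,\phi_e\colon\R\to\R$ be of class $C^{m+1}$, with positive derivatives, and with values distinct modulo $\Z$ at each point of $[0,1]$. Then for all large integers $N$, the result of substituting the functions $E\circ(N+\phi_\alpha)$ in $Q$ has no zero on $[0,1]$.
\end{corollary}

\begin{proof}
Take $q=0$. The zero set of $Q$ is thin, since the map from $P$ to the $m$-jet of $E\circ P$ at $0$ is a local diffeomorphism. If there were zeros $\omega_\nu$ for integers $N_\nu\to\infty$, we could assume that the $\omega_\nu$ converge. The functions $\phi_\alpha(\omega_\nu+t)$ would then contradict Theorem~\ref{T:blind}.
\end{proof}

\section{Stacks without cuts}\label{s:belt}

A fixed point of a short word in the branches is a definable point, so our branches have to act freely. The following lemma will ensure this.

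\begin{lemma}\label{L:free}
For every non-trivial reduced word $W$ in $g_1^{\pm1},\dots,g_e^{\pm1}$ there are $d=d(W)\geq1$ and a non-zero polynomial $Q_W$ with the following property. If $h_1,\dots,h_e$ are of class $C^{d+1}$ on an open interval and $g_i(t)=t+\zeta h_i(t)$, then
\[
W(t)=t+\zeta^dQ_W\bigl(h_i^{(l)}(t):i\le e,\ l<d\bigr)+O(\zeta^{d+1})
\]
as $\zeta\to0$, uniformly on compact sets.
\end{lemma}

\begin{proof}
Near $\zeta=0$, the map $(\zeta,t)\mapsto W(t)$ is as smooth as the $h_i$. Its $d$-th Taylor coefficient in $\zeta$ is a universal polynomial in the $h_i^{(l)}(t)$ with $l<d$. We must show that these polynomials are not all zero.

If they were, then $W$ would be the identity near the origin for all maps $g_i(t)=t+\zeta h_i(\zeta',t)$ with $h_i$ analytic near the origin, and in particular for $\zeta'=\zeta$. All words in the M\"obius transformations $t+\zeta$ and $t/(1+\zeta t)$ have this form. These two transformations generate a free group over $\R(\zeta)$, because they do so for $\zeta=2$ \cite{San}. As that group contains a free group of rank $e$, we have a contradiction.
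\end{proof}

\subsection{The conveyor belt}
Let $w\in\{0,1\}^n$ have $|w|$ entries equal to $1$. For $0\leq i\leq n$, consider the set of \emph{positions}
\[
S_i:=\{j\leq i\mid w_j=1\}\ \cup\ \{n+1,\dots,2n+1\}\ \cup\ \{2n+1+j\mid j>i,\ w_j=1\}.
\]
The increasing bijection $S_{i-1}\to S_i$ is the identity if $w_i=0$. If $w_i=1$, it moves $n+1$ to $i$, lowers each of $n+2,\dots,2n+1$ by one, moves $2n+1+i$ to $2n+1$, and fixes the rest. We note two facts.
\begin{enumerate}
\item\label{i:local} For each $i$ there are $O(n)$ possible moves $p\mapsto p'$, including those with $p=p'$. Whether a given one occurs is decided by a single bit of $w$.
\item\label{i:count} The composite $S_0\to S_n$ sends $2n+1$ to $2n+1-|w|$.
\end{enumerate}

Let integers $J,r\geq1$ be given. Let $M\geq2(r+1)$ be such that $M>d(W)$ for all non-trivial reduced words of length at most $r$; up to renaming letters there are finitely many of these. Fix a polynomial $\beta$ which increases from $0$ to $1$ on $[0,1]$ and whose derivatives of orders $1,\dots,M$ vanish at both endpoints.

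Divide $[0,1/2]$ into $2Jn$ steps of length $\Delta:=1/(4Jn)$. Run the $n$ bijections forward, then backward, and do this $J$ times in all. The $J$ closed intervals $T_1,\dots,T_J$ occupied by the forward runs are the \emph{windows}. They are separated by gaps of length $1/(4J)$. Interpolate a move $p\mapsto p'$ in the step starting at $t_*$ by $p+(p'-p)\beta((t-t_*)/\Delta)$. This produces $n+1+|w|$ functions $\psi_1<\psi_2<\cdots$ with values in $[1,3n+1]$. Extended by constants outside $[0,1/2]$, they are of class $C^M$ on $\R$.

We now choose constants $\eta,N_0,\zeta$, depending on $n$ but not on $w$, and put
\[
h_k(t):=E\bigl(N_0+t+\eta\psi_k(t)\bigr),\qquad g_k(t):=t+\zeta h_k(t)\qquad(-1\leq t\leq2).
\]
First take $\eta>0$ so small that $\eta(3n+1)<1$ and $\eta|\psi_k'|<1$ for all $w$ and $k$. Then use Corollary~\ref{C:blind} to choose $N_0$ so that $Q_W$, evaluated at any distinct functions $h_k$, has no zero on $[0,1]$ when $W$ has length at most $r$. Finally, by Lemma~\ref{L:free}, take $\zeta>0$ so small that all $g_k'>0$, and that every non-trivial reduced word $W$ of length at most $r$ in the $g_k$ is defined near $[0,1]$ and satisfies
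\begin{equation}\label{eq:free}
0<|W(t)-t|<\frac1{4J}\qquad(0\leq t\leq1).
\end{equation}
For a large integer $N$, let $f^{w,N}$ be the stack on $I_N:=E(N+[0,1/2])$ with branches
\[
f_k(x):=E\bigl(N+g_k(A(x)-N)\bigr).
\]

\begin{proposition}\label{P:nocuts}
For every formula $\varphi(z,\tu u)$ there are $J$ and $r$ such that the following holds for every $M$ as above and every $n$. There are $N$ and $\rho>0$ such that, if a curve $F$ on $I_N$ is within $\rho$ of some $f^{w,N}$ in $C^M$, then each finite set defined over $F$ by an instance of $\varphi$ is disjoint from one of the intervals $E(N+T_j)$.
\end{proposition}

\begin{proof}
Take $q$ and $C$ from Proposition~\ref{P:crit}. Let $J$ exceed the length of the tuple $(\tu b,c)$, and put $r:=Jq$. Suppose the conclusion fails for some $M$ and $n$. Then for each large $N$ we find a word $w$, a curve $F_N$, and a finite set defined over $F_N$ by an instance of $\varphi$ that meets every $E(N+T_j)$, such that the functions
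\[
G_{k,N}(t):=A\bigl(F_{k,N}(E(N+t))\bigr)-N
\]
are within $1/N$ of $g_k$ in $C^M$ on $[0,1/2]$. Passing to a subsequence, we fix $w$. Extending $G_{k,N}-g_k$ by its Taylor polynomials at the endpoints, we may assume that $G_{k,N}\to g_k$ in $C^M$ on $[-1,2]$.

\emph{Critical configurations.} Fix $N$. In each $E(N+T_j)$ pick one point inside the finite set and one outside it, and choose $\eps$ for these $2J$ points by Proposition~\ref{P:value}. The value function $v(z)$ is definable, so there is $c\in\oo{-1}1$ such that $v$ is $C^1$ with non-zero derivative near each point of $v^{-1}(c)$. By continuity, $v(z_j)=c$ for some $z_j\in E(N+T_j)$. Proposition~\ref{P:crit} gives contact points $\pi_{j1},\dots,\pi_{jq}$ of $F_N$ with
\begin{equation}\label{eq:conf}
(\tu b,z_j,c,\xi_j,\pi_{j1},\dots,\pi_{jq})\in C,\qquad\xi_j\neq0\qquad(j=1,\dots,J).
\end{equation}
Note that $\tu b$ and $c$ do not depend on $j$.

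Write $z_j=E(N+o_{j,N})$, and write the abscissa of $\pi_{jp}$ as $E(N+\omega_{jp,N})$. Along a subsequence, the branch $k_{jp}$ containing $\pi_{jp}$ is independent of $N$, and we have $o_{j,N}\to o_j\in T_j$ and $\omega_{jp,N}\to\omega_{jp}\in[0,1/2]$.

\emph{A forest.} Form a graph whose vertices are the real numbers $o_j$, $\omega_{jp}$ and $g_{k_{jp}}(\omega_{jp})$. Its edges are the distinct pairs $(\omega,k)$ among the $(\omega_{jp},k_{jp})$, where $(\omega,k)$ joins $\omega$ to $g_k(\omega)$. There are at most $r$ edges. Since each $g_k$ is injective, a non-empty path without repeated edges spells a reduced word. So \eqref{eq:free} shows that the graph has no cycles and that the $o_j$ lie in different components. It also shows that all vertices lie in $[0,1[\,$, so that they are distinct modulo $\Z$.

We attach to each vertex $\alpha$ a function $\gamma_{\alpha,N}$ defined near $0$. Put $\gamma_{o_j,N}(t):=o_{j,N}+t$. In each component containing no $o_j$, pick a vertex $o$ and put $\gamma_{o,N}(t):=o+t$. As the graph is a forest, there is a unique extension to all vertices such that
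\[
\gamma_{g_k(\omega),N}=G_{k,N}\circ\gamma_{\omega,N}\qquad\text{for every edge $(\omega,k)$.}
\]
The $\gamma_{\alpha,N}$ converge in $C^M$ near $0$ to functions $\gamma_\alpha$ with $\gamma_\alpha(0)=\alpha$ and $\gamma_\alpha'(0)>0$.

Put $x_\alpha:=E\circ(N+\gamma_{\alpha,N})$. For each pair $(j,p)$, with $\alpha:=\omega_{jp}$ and $\alpha':=g_{k_{jp}}(\alpha)$, define the node $t_{jp}:=\gamma_{\alpha,N}^{-1}(\omega_{jp,N})$. These nodes tend to zero as $N\to\infty$, and
\begin{equation}\label{eq:param}
z_j=x_{o_j}(0),\qquad \pi_{jp}=\Bigl(x_\alpha(t_{jp}),\ x_{\alpha'}(t_{jp}),\ \frac{x_{\alpha'}'(t_{jp})}{x_\alpha'(t_{jp})}\Bigr).
\end{equation}
Work in the setting of \S\ref{s:abel}, with one function per vertex, $m=1$, and these $r$ nodes, so that $d=2(r+1)\leq M$. Let $C'$ be the set of values of $\jet(\tu x,\tu t)$ for which the expressions \eqref{eq:param} are defined and satisfy \eqref{eq:conf} for some $\tu b$, $c$ and $\xi_j$. It is semialgebraic and independent of $N$. Theorem~\ref{T:blind} gives the desired contradiction once we show that $C'$ is thin.

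\emph{Thinness.} Suppose the tuples occurring in special pairs fill an open subset of $\mathcal P$. Choose $P$ in it with no constant entry, and now put $\tu x:=E\circ P$. Let $\Pi$ be the union, over all edges, of the sets of triples $(x_\alpha,x_{\alpha'},x'_{\alpha'}/x'_\alpha)(t)$, where the edge joins $\alpha$ to $\alpha'$ and $t$ is arbitrary. This set is Legendrian.

For $\tu s\in\R^J$, let $P^{\tu s}$ be obtained from $P$ by substituting $t+s_j$ for $t$ in all entries belonging to the component of $o_j$, for each $j$. This substitution does not change $\Pi$. For every small $\tu s$, the tuple $P^{\tu s}$ occurs in a special pair. So there is $(\tu b,c)$ such that \eqref{eq:conf} holds with $z_j=x_{o_j}(s_j)$ and all $\pi_{jp}\in\Pi$. By Corollary~\ref{C:sard}\eqref{i:z}, and because $x_{o_j}$ is finite-to-one, each $(\tu b,c)$ serves only finitely many $\tu s$. Since $(\tu b,c)$ ranges over a space of dimension less than $J$, these $\tu s$ cannot fill a neighborhood of the origin in $\R^J$. Hence $C'$ is thin.
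\end{proof}

\section{Parity}\label{s:parity}

We need two more published results. The first is the natural-active collapse of Benedikt and Libkin \cite{BL}. For every formula in the language of an o-minimal structure with an extra predicate $\tt U$, there is another one, equivalent to it whenever $\tt U$ is finite and non-empty, of the following form: it is built from $\tt U$-atoms and formulae without $\tt U$, using connectives and quantifiers restricted to the set of coordinates of tuples in $\tt U$. The second is the theorem of Ajtai \cite{Ajt} and Furst, Saxe and Sipser \cite{FSS}: the parity of $n$ bits is not computed by Boolean circuits of unbounded fan-in, bounded depth, and size polynomial in $n$.

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Suppose $\chi(x,y,\tu v,\tu u)$ decomposes every polynomial stack on $[0,1]$. After adding two variables to $\tu u$ for an affine change of the abscissa, we may assume that it decomposes every polynomial stack on any compact interval. Write $\chi_{\tu v,\tu u}$ for the plane set that it defines.

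Let $\varphi(z,\tu u)$ say that $z$ is the infimum or the supremum of the projection of some non-empty $\chi_{\tu v,\tu u}$ onto the first axis. Let $\sigma$ be the formula whose six free variables describe two vertical segments, and which says that some $\chi_{\tu v,\tu u}$ lies in $\tt X$, is the graph of a continuous function on an interval, and meets both segments.

Take $J$ and $r$ from Proposition~\ref{P:nocuts} for $\varphi$, take $q$ from Proposition~\ref{P:approx} for $\sigma$, and fix $M\geq2q$ and $\beta$ as in \S\ref{s:belt}. None of these depends on $n$. Given $n$, take $N$ and $\rho$ from Proposition~\ref{P:nocuts}, and write $f^w:=f^{w,N}$.

For an endpoint $t$ of a window and a position $p$, let $\Sigma(t,p)$ be the closed vertical segment above $E(N+t)$ whose endpoints have ordinates
\[
E\bigl(N+t+\zeta E(N_0+t+\eta(p\pm\tfrac12))\bigr).
\]
The $k$-th branch of $f^w$ meets this segment if and only if $\psi_k(t)=p$, and it never meets an endpoint. Shrink $\rho$ so that the same holds for all curves within $\rho$ of $f^w$. For $T_j=[t,t']$ and even $i$ with $0\le i\leq n$, let $\sigma_{ji}$ be the instance of $\sigma$ for the segments $\Sigma(t,2n+1)$ and $\Sigma(t',2n+1-i)$. Proposition~\ref{P:approx}, applied to these instances and all $w\in\{0,1\}^n$, gives $\lambda$ and polynomial stacks $F^w$. We claim that
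\begin{equation}\label{eq:parity}
|w|\text{ is even}\quad\Longleftrightarrow\quad F^w\models\bigvee_{j,i}\sigma_{ji}\quad\Longleftrightarrow\quad f^w_\lambda\models\bigvee_{j,i}\sigma_{ji}.
\end{equation}

The second equivalence holds by the choice of $F^w$. If $\sigma_{ji}$ holds over $F^w$, then a single branch meets both segments, so $|w|=i$ by fact~\eqref{i:count}. Conversely, suppose $|w|=i$ is even. Choose $\tu u$ witnessing that $\chi$ decomposes $F^w$. Then $\varphi(z,\tu u)$ defines a finite set, which is disjoint from some $E(N+T_j)$. Take a set $\chi_{\tu v,\tu u}$ containing the point of $F^w$ on the first segment of $\sigma_{ji}$. Being connected, it is an arc of one branch. Its projection has no endpoint in $E(N+T_j)$, and so contains this whole interval. By fact~\eqref{i:count}, the arc meets the second segment. This proves \eqref{eq:parity}.

The union of the graphs of $f^w_\lambda$ consists of one arc for each step and each move occurring in that step. All these arcs belong to a single definable family $(Y_{\tu a})$, where $\tu a$ lists $N,N_0,\zeta,\eta,\Delta,t_*,p,p'$ and the coefficients of $\lambda$. The family depends only on $\beta$ and $q$, and so not on $n$. Let $U_w$ be the set of tuples $\tu a$ that occur for $w$. By fact~\eqref{i:local}, there are $O(n^2)$ possible tuples for a given $n$, and membership of each in $U_w$ is decided by one bit of $w$.

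Replace ${\tt X}(x,y)$ in $\sigma$ by $\exists\tu a\,({\tt U}(\tu a)\wedge(x,y)\in Y_{\tu a})$, and apply the collapse theorem in $\mathcal S$. We obtain one formula, independent of $n$, whose quantifiers range over the coordinates of tuples in $U_w$. Expand each quantifier into a disjunction or conjunction over the $O(n^2)$ possible coordinates, guarded by the condition that the coordinate occurs in $U_w$; this condition is a disjunction of literals in $w$. After the expansion, each subformula without $\tt U$ is a constant, and each $\tt U$-atom is a literal or a constant. Hence the right hand side of \eqref{eq:parity} is computed by circuits of bounded depth and size polynomial in $n$. This contradicts the lower bound for parity.
\end{proof}

\section{Tameness}\label{s:tame}

In this section, definability refers to the ultraproduct $\mathcal M$ and its components.

\begin{proof}[Proof of Theorem~\ref{T:main}]
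Enumerate the formulae as $\chi_1,\chi_2,\dots$. Using a parameter to select one of them, we can merge $\chi_1,\dots,\chi_n$ into a single formula. So by Theorem~\ref{T:finite}, there is a polynomial stack $X_n$ on $[0,1]$ that none of $\chi_1,\dots,\chi_n$ decomposes. Thus
\begin{equation}\label{eq:none}
\text{each formula decomposes only finitely many $X_n$.}
\end{equation}
Each $(\R,X_n)$ is o-minimal, so $\mathcal M$ is o-minimalistic.

Suppose $X_\natural$ is the union of a definable family of cells indexed by a discrete set. Being a cell and being discrete are first-order properties. So by \L o\'s' Theorem, the same formulae present almost all $X_n$ in this way. In $(\R,X_n)$, a discrete definable set is finite and a cell is connected. This contradicts \eqref{eq:none}.
\end{proof}

In \cite[\S9]{Sch}, cell decomposition has a weaker meaning, in which the cells need not form a definable family. For a plane curve, it asks for a partition into cells in which the union of the $0$-cells is definable and discrete. This fails too, as does triangulation over a discrete index set.

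\begin{corollary}\label{C:weak}
The curve $X_\natural$ has no cell decomposition in this weaker sense. In particular, each of its quasi-cell decompositions contains a quasi-cell that is not a cell. Moreover, there are no discrete definable sets $D_0,D_1$ for which $X_\natural$ is in definable bijection with $D_0\sqcup(D_1\times\oo01)$.
\end{corollary}

\begin{proof}
Suppose there is such a partition, and let $Y$ be the union of its $1$-cells. Then $Y$ is definable and $X_\natural\setminus Y$ is discrete. By \L o\'s' Theorem, every $1$-cell contained in $X_\natural$ is open in it. So the $1$-cells of the partition are clopen in $Y$. For each formula, consider the union of those of its instances that are $1$-cells clopen in $Y$. These countably many definable sets cover $Y$. By $\aleph_1$-saturation finitely many of them do, and after merging formulae a single one does. In almost every $(\R,X_n)$, the corresponding instances are the connected components of $X_n$ minus a finite set. Together with the points of that finite set, they contradict \eqref{eq:none}.

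Suppose next that there is a bijection as stated. In almost every component, $D_0$ and $D_1$ are finite and the bijection has finitely many discontinuities. Take the images of the points of $D_0$, of the discontinuities, and of the open intervals into which the discontinuities divide $D_1\times\oo01$. They form a uniformly definable, finite family of connected sets covering $X_n$, again contradicting \eqref{eq:none}.
\end{proof}

\begin{corollary}\label{C:pres}
Tameness of structures is preserved neither under ultraproducts nor under reducts. In an o-minimalistic field, the intersection of two cells in three-space need not be tame.
\end{corollary}

\begin{proof}
O-minimal structures are tame, which gives the first assertion. For reducts, add to the language a symbol for each formula without parameters. Interpret it in $(\R,X_n)$ as a map from the set defined by that formula onto a finite set, with cells as fibers. Repeat this $\omega$ times. The components remain semialgebraic throughout. Since a non-empty fiber of a cell over its first coordinates is a cell, their ultraproduct is tame. It has $\mathcal M$ as a reduct.

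Finally, the distance to $X_\natural$ is a continuous, definable function $H$ on the plane. The graphs of $H$ and of the zero function are cells. Their intersection is $X_\natural\times\{0\}$, which is not tame by Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
In \S10 of the arXiv version of \cite{Sch}, it is stated that tame sets are closed under Boolean combinations, with a proof given for the plane. Corollary~\ref{C:pres} shows that this does not extend to three variables. It is deduced there that an o-minimalistic structure whose symbols, other than the order, denote almost continuous functions is tame. This also fails, since the field $(\R_\natural,H)$ has the same definable sets as $\mathcal M$.
\end{remark}

\begin{remark}
Two points of a stack lie on the same branch exactly when equally many points of the stack lie vertically below them. So a counting quantifier would decompose every stack, and Theorem~\ref{T:finite} says that neither the field operations nor a definable choice of cuts can replace it. We do not know whether the class of $X_\natural$ in the Grothendieck ring of $\mathcal M$ lies in the subring generated by the discrete sets.
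\end{remark}

\begin{thebibliography}{99}

\bibitem{Ajt} M.~Ajtai, \emph{$\Sigma^1_1$-formulae on finite structures}, Ann. Pure Appl. Logic \textbf{24} (1983), 1--48.

\bibitem{BP} Y.~Baisalov and B.~Poizat, \emph{Paires de structures o-minimales}, J. Symb. Log. \textbf{63} (1998), 570--578.

\bibitem{BL} M.~Benedikt and L.~Libkin, \emph{Relational queries over interpreted structures}, J. ACM \textbf{47} (2000), 644--680.

\bibitem{BoP} J.~Bolte and E.~Pauwels, \emph{Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning}, Math. Program. \textbf{188} (2021), 19--51.

\bibitem{CKP} A.~Chernikov, E.~Kaplan, and A.~Padgett, \emph{A transexponential o-minimal structure}, arXiv:2612.33644 (2026).

\bibitem{Cla} F.~H. Clarke, \emph{Optimization and nonsmooth analysis}, Wiley, New York, 1983.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

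\bibitem{DL} L.~van den Dries and A.~Lewenberg, \emph{$T$-convexity and tame extensions}, J. Symb. Log. \textbf{60} (1995), 74--102.

\bibitem{For} A.~Fornasiero, \emph{Locally o-minimal structures and structures with locally o-minimal open core}, Ann. Pure Appl. Logic \textbf{164} (2013), 211--229.

\bibitem{Fuj} M.~Fujita, \emph{Notes on definably complete locally o-minimal expansions of ordered groups}, arXiv:2204.01898 (2022).

\bibitem{FSS} M.~Furst, J.~Saxe, and M.~Sipser, \emph{Parity, circuits, and the polynomial-time hierarchy}, Math. Systems Theory \textbf{17} (1984), 13--27.

\bibitem{GKV} F.~Geerts, B.~Kuijpers, and J.~Van den Bussche, \emph{Linearization and completeness results for terminating transitive closure queries on spatial databases}, SIAM J. Comput. \textbf{35} (2006).

\bibitem{GS} S.~Grumbach and J.~Su, \emph{Queries with arithmetical constraints}, Theoret. Comput. Sci. \textbf{173} (1997), 151--181.

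\bibitem{Kne} H.~Kneser, \emph{Reelle analytische L\"osungen der Gleichung $\varphi(\varphi(x))=e^x$ und verwandter Funktionalgleichungen}, J. Reine Angew. Math. \textbf{187} (1950), 56--67.

\bibitem{Mei} N.~Meir, \emph{Pseudo-finite sets, pseudo-o-minimality}, J. Symb. Log. \textbf{86} (2021); arXiv:1908.01660.

\bibitem{Pau} E.~Pauwels, \emph{Conservative parametric optimality and the ridge method for tame min-max problems}, arXiv:2104.00283 (2021).

\bibitem{Ren} A.~Rennet, \emph{The non-axiomatizability of o-minimality}, J. Symb. Log. \textbf{79} (2014), 54--59.

\bibitem{San} I.~N. Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR \textbf{57} (1947), 657--659.

\bibitem{Sch} H.~Schoutens, \emph{O-minimalism}, J. Symb. Log. \textbf{79} (2014); arXiv:1106.1196. Section numbers refer to the arXiv version.

\bibitem{Wil} A.~J. Wilkie, \emph{A theorem of the complement and some new o-minimal structures}, Selecta Math. (N.S.) \textbf{5} (1999), 397--421.

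\end{thebibliography}

\end{document}
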